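\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[font={it}]{caption}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\tiling}[2]{\begin{scope}[shift={(#1)}]
  \draw[thick,fill=white] (-2,-2) rectangle (2,2); \draw #2;\end{scope}}

\title{A Short Proof of Polynomial Mixing for Edge Flips\\ on Unbiased Dyadic Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\normalsize
We give a short proof of the theorem of Cannon, Levin, and Stauffer that the edge-flip Markov chain on dyadic tilings of size $n$ has relaxation time $O(n^{\log_2 17})$ and mixing time $O(n^{1+\log_2 17})$. The tilings with a vertical bisector and those with a horizontal bisector form two product graphs that cover the state space and share at least a quarter of their vertices. One application of the Cauchy--Schwarz inequality turns this into the explicit bounds $n^4/8$ for the relaxation time and $n^5$ for the mixing time. No auxiliary chain, coupling, or asymptotic enumeration is needed. Using the exact size of the overlap improves the two bounds to $O(n^{3.39})$ and $O(n^{4.39})$, and also gives a quick derivation of the known lower bound $\Omega(n^{1.38})$.
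\end{abstract}

\section{Introduction}

A \emph{dyadic interval} is an interval $[a2^{-s},(a+1)2^{-s}]\subseteq[0,1]$ with $a,s\in\mathbb{Z}_{\ge0}$, and a \emph{dyadic rectangle} is a product of two such intervals. For $n=2^k$, a \emph{dyadic tiling of size $n$} divides the unit square into $n$ dyadic rectangles of area $1/n$ with disjoint interiors, called its \emph{tiles}. The \emph{edge-flip Markov chain} moves between these tilings by merging two tiles whose union is a dyadic rectangle and cutting that rectangle in the other direction. Precise definitions are in Sections~\ref{sec:background} and~\ref{sec:chain}. Throughout, $\log$ denotes the logarithm to base~$2$.

The main theorem of Cannon, Levin, and Stauffer~\cite[Theorem~1.1]{cls} states that this chain has relaxation time $O(n^{\log 17})$ and mixing time $O(n^{1+\log 17})$. Our purpose is to prove it more simply. Since $4<\log 17$, it is contained in the following statement.

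\begin{thm}\label{thm:main}
For every $n=2^k\geq2$, the edge-flip Markov chain on dyadic tilings of size $n$ satisfies $\trel\le n^4/8$ and $\tmix\le n^5$.
\end{thm}

The proof is complete at the end of Section~\ref{sec:upper}. As a supplement, Section~\ref{sec:sharper} shows that a little more counting lowers the exponent and recovers the lower bound of~\cite[Theorem~1.2]{cls}.

\begin{thm}\label{thm:sharper}
Let $\phi=(1+\sqrt5)/2$, so that $2\log\phi=1.388\ldots$. The same chain satisfies $\trel=O(n^{2+2\log\phi})$, $\tmix=O(n^{3+2\log\phi})$, and $\trel=\Omega(n^{2\log\phi})$.
\end{thm}

\vspace{1mm}
\noindent{\bf Related work.}
Lagarias, Spencer, and Vinson~\cite{lsv} counted dyadic tilings by splitting them along a bisector. Janson, Randall, and Spencer~\cite{jrs} introduced the edge-flip chain and asked whether it mixes in polynomial time. Cannon, Miracle, and Randall~\cite{cmr} found a phase transition in a weighted version of the chain, with the unweighted case as its critical point.

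The question was settled in~\cite{cls}, and we know of no other proof in the literature. That proof compares edge flips with a block dynamics that resamples half of the square, and obtains a recursion from size $n/2$ to size $n$. Most of the work lies in bounding the spectral gap of the block dynamics by $1/17$ for large $n$. This is done with a coupling, a specially weighted metric, and a check of ten configurations, which relies on the limiting probability that a tiling has a bisector.

We keep the induction from $n/2$ to $n$ of~\cite{cls} but replace the inductive step. The facts about tilings that we use are known, and we reprove them: Proposition~\ref{prop:cover} is from~\cite{lsv,jrs}, and the product structure in Lemma~\ref{lem:product} was used by Janson~\cite{janson} to count flips. The idea of bounding a spectral gap through overlapping pieces of the state space is that of Madras and Randall~\cite{mr}. Our Lemma~\ref{lem:glue} is a two-piece version of their decomposition theorem, proved directly and with a constant that is better by a factor of two. The factor matters, since their general constant would lead to the exponent $3+2\log\phi>\log17$. Recursive decomposition is also the theme of~\cite{jstv}, and decompositions into product graphs were used for flips of triangulations in~\cite{ef}.

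\vspace{2mm}
\noindent{\bf Proof ideas.}
As long as a tiling keeps its vertical bisector, its left and right halves are flipped independently. The tilings with a vertical bisector therefore form a product of two copies of the flip graph of size $n/2$, and taking this product does not change the spectral gap of the Laplacian. The same holds for the horizontal bisector. Every tiling lies in one of these two sets, and their overlap is large; see Figure~\ref{fig:G2}. A function that is nearly constant on each set must then be nearly constant on their union. Quantitatively, the gap of the Laplacian drops by a factor of at most $8$ each time $n$ doubles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.23]
\draw[gray,very thick] (0,0)--(-8,4)--(-16,0)--(-8,-4)--(0,0)--(8,4)--(16,0)--(8,-4)--cycle;
\tiling{0,0}{(0,-2)--(0,2) (-2,0)--(2,0)}
\tiling{-8,4}{(0,-2)--(0,2) (-1,-2)--(-1,2) (0,0)--(2,0)}
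\tiling{-8,-4}{(0,-2)--(0,2) (1,-2)--(1,2) (-2,0)--(0,0)}
\tiling{-16,0}{(0,-2)--(0,2) (-1,-2)--(-1,2) (1,-2)--(1,2)}
\tiling{8,4}{(-2,0)--(2,0) (-2,1)--(2,1) (0,-2)--(0,0)}
\tiling{8,-4}{(-2,0)--(2,0) (-2,-1)--(2,-1) (0,0)--(0,2)}
\tiling{16,0}{(-2,0)--(2,0) (-2,1)--(2,1) (-2,-1)--(2,-1)}
\node at (-8,0) {$V_2$};
\node at (8,0) {$H_2$};
\end{tikzpicture}
\caption{The flip graph on the seven tilings of size $4$. The tilings with a vertical bisector form the left four-cycle, and those with a horizontal bisector form the right one.}
\label{fig:G2}
\end{figure}

\section{Background}\label{sec:background}

This section collects the elementary facts about tilings and eigenvalues that the proof uses.

\subsection{Dyadic Tilings}

Let $\Omega_k$ be the set of dyadic tilings of size $2^k$. A rectangle \emph{crosses} a line if its interior meets that line. Let $V_k\subseteq\Omega_k$ consist of the tilings with a \emph{vertical bisector}, meaning that no tile crosses $x=1/2$. Let $H_k$ consist of those with a \emph{horizontal bisector}, meaning that no tile crosses $y=1/2$. Reflection in the diagonal exchanges the two sets, so we may put
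\[
q_k=\frac{|V_k|}{|\Omega_k|}=\frac{|H_k|}{|\Omega_k|}.
\]
For $k\ge1$, stretching the left and right halves of the square horizontally by a factor of two identifies $V_k$ with $\Omega_{k-1}\times\Omega_{k-1}$. The top and bottom halves identify $H_k$ with $\Omega_{k-1}\times\Omega_{k-1}$ in the same way.

\begin{prop}[\cite{lsv,jrs}]\label{prop:cover}
For $k\ge1$ we have $\Omega_k=V_k\cup H_k$, and hence $q_k\ge1/2$. For $k\ge2$ we have $|V_k\cap H_k|=q_{k-1}^2\,|V_k|$.
\end{prop}

\begin{proof}
The only dyadic interval with $1/2$ in its interior is $[0,1]$. A tiling with neither bisector thus has a tile of full width and a tile of full height. Their interiors meet, so they are the same tile, namely the whole square. This is impossible for $k\ge1$.

A tiling in $V_k$ has a horizontal bisector exactly when its left and right halves both do. So $V_k\cap H_k$ is the subset $H_{k-1}\times H_{k-1}$ of $V_k=\Omega_{k-1}\times\Omega_{k-1}$.
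\end{proof}

\subsection{Graphs and Markov Chains}

Let $G$ be a graph on a finite vertex set $\Omega$ with $|\Omega|\ge2$. Its \emph{Laplacian} $L$ is the diagonal matrix of degrees minus the adjacency matrix. The smallest eigenvalue of $L$ is $0$, attained by the constants, and we write $\lambda(G)$ for the second smallest, counted with multiplicity. For $f:\Omega\to\mathbb{R}$ and a nonempty set $S\subseteq\Omega$, let $G[S]$ be the subgraph induced on $S$, let $\bar f_S$ be the mean of $f$ on $S$, and set
\[
D_S(f)=\sum_{\{u,v\}\in E(G[S])}\bigl(f(u)-f(v)\bigr)^2,
\qquad
Q_S(f)=\sum_{S}(f-\bar f_S)^2=\sum_S f^2-|S|\,\bar f_S^{\,2}.
\]
These are the unnormalized Dirichlet form and variance. Neither changes when a constant is added to $f$. As $D_\Omega(f)=\langle f,Lf\rangle$, the variational principle for eigenvalues says that $\lambda(G)$ is the largest number $\lambda$ for which
\begin{equation}\label{eq:poincare}
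D_\Omega(f)\ge\lambda\, Q_\Omega(f)\qquad\text{for all } f:\Omega\to\mathbb{R}.
\end{equation}

The \emph{Cartesian product} $G\cart G$ has vertex set $\Omega\times\Omega$, and its edges move one coordinate along an edge of $G$ while fixing the other. Its Laplacian is $L\otimes I+I\otimes L$, whose eigenvalues are the sums of two eigenvalues of $L$. This gives the classical identity~\cite{fiedler}
\begin{equation}\label{eq:product}
\lambda(G\cart G)=\lambda(G).
\end{equation}

Now let $P$ be a symmetric transition matrix on $\Omega$ that is \emph{lazy}, that is, $P(u,u)\ge1/2$ for all $u$. Its \emph{spectral gap} $\gamma$ is one minus its second largest eigenvalue, and its \emph{relaxation time} is $\trel=1/\gamma$. Its \emph{mixing time} $\tmix$ is the least $t$ such that, for every $u$, the distribution $P^t(u,\cdot)$ is within $1/4$ of uniform in total variation. When $\gamma>0$, we have the standard bound~\cite[Theorem~12.3]{lpw}
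\begin{equation}\label{eq:mix}
\tmix\le\bigl\lceil \trel\,\ln(4|\Omega|)\bigr\rceil .
\end{equation}

\section{The Edge-Flip Markov Chain $\Mk$}\label{sec:chain}

Let $n=2^k\ge2$. We use the same chain $\Mk$ on $\Omega_k$ as~\cite{cls}. One step is as follows.
\begin{itemize}
\item Pick one of the $n$ tiles and one of its four sides $e$, uniformly at random.
\item If $e$ is a common side of two tiles, merge them and bisect their union perpendicularly to $e$, provided that the result is a dyadic tiling. In all other cases, do nothing.
\end{itemize}
The union $R$ of the two tiles shares one of its coordinate projections with the old tiles and the other with the new ones. So the move is allowed exactly when $R$ is dyadic, and we then call it a \emph{flip of~$R$}. The \emph{flip graph} $G_k$ joins two tilings in $\Omega_k$ when they differ by a flip. Write $L_k$ for its Laplacian and $\lambda_k=\lambda(G_k)$.

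Each available flip arises from two of the $4n$ choices, so the transition matrix of $\Mk$ is $I-L_k/(2n)$. A tile is half of at most two dyadic rectangles, one in each direction. Hence at most two of its four sides give a flip, and $\Mk$ is lazy. Its relaxation time is
\begin{equation}\label{eq:trel}
\trel=2n/\lambda_k .
\end{equation}

\begin{lem}[\cite{janson}]\label{lem:product}
For $k\ge2$, splitting tilings into their two halves identifies each of $G_k[V_k]$ and $G_k[H_k]$ with $G_{k-1}\cart G_{k-1}$.
\end{lem}

\begin{proof}
If $R$ crosses $x=1/2$, then so do its top and bottom halves, and a flip of $R$ cannot join two tilings in $V_k$. The edges of $G_k[V_k]$ are therefore the flips inside the left half of the square and the flips inside the right half. After stretching, these are the edges of $G_{k-1}$ in the first and second coordinate. The case of $H_k$ is symmetric.
\end{proof}

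\section{A polynomial upper bound on the mixing time of $\Mk$}\label{sec:upper}

The inductive step is the following lemma, which holds for any finite graph.

\begin{lem}\label{lem:glue}
Let $G$ be a graph on $\Omega=V\cup H$, where $|V|=|H|=N\ge2$ and $|V\cap H|=pN$. Then
\[
\lambda(G)\ge\frac p2\,\min\bigl\{\lambda(G[V]),\lambda(G[H])\bigr\}.
\]
\end{lem}

\begin{proof}
Given $f:\Omega\to\mathbb{R}$, add a constant so that its means on $V$ and $H$ are opposite, say $a$ and $-a$. Then
\[
2Na=\sum_V f-\sum_H f=\sum_{V\setminus H}f-\sum_{H\setminus V}f .
\]
The right side involves $2(1-p)N$ distinct vertices, so Cauchy--Schwarz gives $2Na^2\le(1-p)\sum_\Omega f^2$. Since $V$ and $H$ cover $\Omega$, it follows that
\[
Q_V(f)+Q_H(f)=\sum_V f^2+\sum_H f^2-2Na^2\ \ge\ p\sum_\Omega f^2\ \ge\ p\,Q_\Omega(f).
\]
Let $\mu$ be the minimum in the statement. Applying~\eqref{eq:poincare} to $G[V]$ and $G[H]$, we get
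\[
2D_\Omega(f)\ \ge\ D_V(f)+D_H(f)\ \ge\ \mu\bigl(Q_V(f)+Q_H(f)\bigr)\ \ge\ \mu p\,Q_\Omega(f).
\]
Thus~\eqref{eq:poincare} holds for $G$ with $\lambda=\mu p/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge2$, Lemma~\ref{lem:product} and~\eqref{eq:product} give $\lambda(G_k[V_k])=\lambda(G_k[H_k])=\lambda_{k-1}$. By Proposition~\ref{prop:cover}, Lemma~\ref{lem:glue} applies with $p=q_{k-1}^2\ge1/4$, and so
\begin{equation}\label{eq:recursion}
\lambda_k\ \ge\ \frac{q_{k-1}^2}{2}\,\lambda_{k-1}\ \ge\ \frac{\lambda_{k-1}}{8}.
\end{equation}
The graph $G_1$ is a single edge, so $\lambda_1=2$. Hence $\lambda_k\ge16/n^3$ for all $k\ge1$, and~\eqref{eq:trel} gives $\trel\le n^4/8$.

Finally, $|\Omega_0|=1$ and $|\Omega_k|\le2|V_k|=2|\Omega_{k-1}|^2$, so $|\Omega_k|\le2^{n-1}$ by induction. By~\eqref{eq:mix},
\[
\tmix\le\bigl\lceil \tfrac18\,n^4(n+1)\ln2\bigr\rceil\le n^5.\qedhere
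\]
\end{proof}

\section{A sharper upper bound and the lower bound}\label{sec:sharper}

So far we have used only that $q_k\ge1/2$. Both sides of Theorem~\ref{thm:sharper} come from estimating the product
\[
\Pi_k=\prod_{j=1}^{k-1}q_j^2 .
\]
The recurrence for $q_k$ used below, and its limit $1/\phi$, are known; see~\cite{jrs,cls}.

\begin{lem}\label{lem:Pi}
For $k\ge1$ we have $q_k\le1/\phi$ and $\frac14\phi^{-2(k-1)}\le\Pi_k\le\phi^{-2(k-1)}$.
\end{lem}

\begin{proof}
We have $q_1=1/2$. For $k\ge2$, Proposition~\ref{prop:cover} gives $|\Omega_k|=(2-q_{k-1}^2)|V_k|$, so $q_k=g(q_{k-1})$ with $g(t)=1/(2-t^2)$. The map $g$ fixes $1/\phi$, and on $[0,1/\phi]$ it satisfies $0\le g'(t)=2t\,g(t)^2\le2\phi^{-3}<1/2$. Starting from $0\le1-\phi q_1\le1/4$, induction gives $0\le1-\phi q_j\le2^{-j-1}$ for all $j\geq1$. Therefore
\[
1\ \ge\ \prod_{j=1}^{k-1}(\phi q_j)\ \ge\ 1-\sum_{j\ge1}2^{-j-1}\ =\ \frac12,
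\]
and squaring gives the bounds on $\Pi_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharper}]
By Lemma~\ref{lem:Pi}, $1/\Pi_k=\Theta(n^{2\log\phi})$. In view of~\eqref{eq:mix} and $|\Omega_k|\le2^{n-1}$, it is enough to prove
\[
\frac1{\Pi_k}\ \le\ \trel\ \le\ \frac{n^2}{2\,\Pi_k}.
\]
Iterating the first inequality in~\eqref{eq:recursion} gives $\lambda_k\ge4\Pi_k/n$, which is the upper bound by~\eqref{eq:trel}.

For the lower bound we use the test function of~\cite{cls}, the indicator $f$ of $V_k$. Here $D_{\Omega_k}(f)$ is the number $b_k$ of edges of $G_k$ leaving $V_k$, and $b_1=|V_1|=1$. Let $k\ge2$. An edge leaving $V_k$ flips a rectangle of full width. This rectangle has height $2/n\le1/2$, so it does not cross $y=1/2$. The endpoint outside $V_k$ lies in $H_k$, and hence both endpoints do. By Lemma~\ref{lem:product}, $b_k$ thus counts the edges of $G_k[H_k]=G_{k-1}\cart G_{k-1}$ that leave the subset $V_{k-1}\times V_{k-1}$. So $b_k=2|V_{k-1}|\,b_{k-1}$, and dividing by $|V_k|=|\Omega_{k-1}|^2$ yields
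\[
\frac{b_k}{|V_k|}=2q_{k-1}^2\,\frac{b_{k-1}}{|V_{k-1}|}=\dots=\frac n2\,\Pi_k .
\]
On the other hand, $Q_{\Omega_k}(f)=(1-q_k)|V_k|\ge|V_k|/4$, because $q_k\le1/\phi$. Now~\eqref{eq:poincare} gives $\lambda_k\le2n\,\Pi_k$, which is the lower bound by~\eqref{eq:trel}.
\end{proof}

\end{document}
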